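\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\NQ}{N_\Q}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mut}{mut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Reflections and Mutations of Fake Weighted Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
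We show that a mutation between Fano simplices is a rational reflection followed by a rescaling of the vertices. This gives a short, self-contained proof of the formulas of Coates, Gonshaw, Kasprzyk, and Nabijou for the weights and multiplicity of a mutated fake weighted projective space. As an application, we revisit the mutations that preserve multiplicity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

This paper gives a short proof of the rule by which the weights and multiplicity of a fake weighted projective space change under mutation. Mutations of lattice polytopes were defined by Akhtar, Coates, Galkin, and Kasprzyk~\cite{ACGK12} in order to compare the different Laurent polynomials that are mirror to one Fano manifold. They have a geometric meaning too: by a theorem of Ilten~\cite{Ilt12}, the toric varieties at the two ends of a mutation are fibres of a single flat family over $\Proj^1$. When both polytopes are simplices, these varieties are fake weighted projective spaces.

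The rule was found for triangles by Akhtar and Kasprzyk~\cite{AK16}, and in every dimension by Coates, Gonshaw, Kasprzyk, and Nabijou~\cite[Theorem~4.6]{CGKN14}. The proof in~\cite{CGKN14} has three stages. The shape of the two simplices is determined in three lemmas, which use Shephard's theorem on the Minkowski summands of a simplex~\cite{Shep63} and several results from~\cite{ACGK12}. The new weights are then found by solving a system of equations in barycentric co-ordinates. Finally the multiplicity is extracted from the mutation-invariance of the anticanonical degree. More recently Cho~\cite{Cho26}, in a study of mutations over facets, has rederived the multiplicity formula by way of the volume of the dual simplex.

We work directly from the definition of mutation, and rely on none of these results. A single lemma (Lemma~\ref{lem:heights}), applied once to each simplex, determines their shape. It follows that their spanning fans differ by a rational reflection (Proposition~\ref{prop:reflection}). A reflection preserves linear relations, which gives the weights, and it preserves determinants up to sign, which gives the multiplicity (Theorem~\ref{thm:main}). In~\S\ref{sec:mult_preserving} we apply this to multiplicity-preserving mutations, and show by an example that the word ``non-trivial'' in~\cite[Theorem~5.1]{CGKN14} has to be read with care.

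Several ingredients have appeared before. Lemma~\ref{lem:symmetric} repackages the invertibility of mutations~\cite[Lemma~2]{ACGK12}. The idea of excluding a configuration of vertices by exhibiting parallel faces of a simplex is taken from the proofs of~\cite[Lemmas~4.1 and~4.3]{CGKN14}; the saving here comes from running that argument before anything is known about the factor, and for all heights at once. For triangles, the symmetric normal form~\eqref{eq:vertices} occurs in work of Hausen, Kir\'aly, and Wrobel, who also compute weights as determinants~\cite[Construction~3.5 and Proposition~3.6]{HKW25}. We are not aware of an earlier use of the reflection.

\section{Weights and Multiplicity}\label{sec:weights}

Fix a lattice $N\cong\Z^n$, and write $\NQ:=N\otimes_\Z\Q$ and $M:=\Hom(N,\Z)$. Determinants are taken with respect to a basis of $N$. For polytopes $P,Q\subset\NQ$ we write $P\cong Q$ if an automorphism of $N$ carries $P$ to $Q$.

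\begin{definition}
A \emph{Fano simplex} is an $n$-simplex $P=\conv\{v_0,\ldots,v_n\}\subset\NQ$ whose vertices are primitive elements of $N$ and whose interior contains $\orig$. The toric variety $X$ defined by the cones over the proper faces of $P$ is a \emph{fake weighted projective space}. Its \emph{weights} are the positive integers $\lambda_0,\ldots,\lambda_n$, with greatest common divisor one, that satisfy
\begin{equation}\label{eq:relation}
\lambda_0v_0+\ldots+\lambda_nv_n=\orig.
\end{equation}
Its \emph{multiplicity} $\mult(X)$ is the index in $N$ of $N':=\Z v_0+\ldots+\Z v_n$.
\end{definition}

When $\mult(X)=1$ the variety $X$ is the weighted projective space $\Proj(\lambda_0,\ldots,\lambda_n)$; see~\cite{Kas09} for background. Every integer relation among the $v_i$ is an integer multiple of~\eqref{eq:relation}, so $\Z v_1+\ldots+\Z v_n$ has index $\lambda_0$ in $N'$. This gives the standard identity
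\begin{equation}\label{eq:det}
\abs{\det(v_1,\ldots,v_n)}=\lambda_0\mult(X).
\end{equation}

\section{Mutations in Symmetric Form}\label{sec:mutations}

Let $w\in M$ be primitive, and call $w(v)$ the \emph{height} of $v\in\NQ$. For a lattice polytope $P$ and an integer $h$, let $w_h(P)$ be the convex hull of the lattice points of $P$ at height $h$. Suppose that $\orig$ is an interior point of $P$, so that the heights on $P$ run from $-b$ to $a$ for some positive integers $a$ and $b$. Thus $w_{-b}(P)$ is the bottom face of $P$ and $w_a(P)$ is the top face. In the notation of~\cite{ACGK12,CGKN14}, $a=h_{\max}$ and $-b=h_{\min}$.

\begin{definition}[{\cite[Definition~5]{ACGK12}}]\label{defn:mutation}
Let $F$ be a lattice polytope at height zero. Suppose that for each integer $h$ with $-b\leq h<0$ there is a lattice polytope $G_h$, possibly empty, such that $G_h+(-h)F$ is contained in $w_h(P)$ and contains every vertex of $P$ at height $h$. Then $F$ is called a \emph{factor}, and the \emph{mutation} of $P$ is
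\[
\mut_w(P,F):=\conv\Bigg(\bigcup_{h=-b}^{-1}G_h\cup\bigcup_{h=0}^{a}\big(w_h(P)+hF\big)\Bigg).
\]
\end{definition}

If $f$ is a vertex of $F$, then replacing $F$ by $F-f$ and $G_h$ by $G_h-hf$ changes the mutation by the automorphism $v\mapsto v-w(v)f$ of $N$. We therefore assume from now on that $\orig\in F$. If $F=\{\orig\}$ then the mutation is $P$ itself.

Write $h^+:=\max\{h,0\}$ and $h^-:=\max\{-h,0\}$.

\begin{lemma}\label{lem:symmetric}
Let $Q=\mut_w(P,F)$. There is a set $C\subseteq P\cap Q$ such that
\begin{equation}\label{eq:symmetric}
P=\conv\bigcup_{c\in C}\big(c+w(c)^-F\big),\qquad
Q=\conv\bigcup_{c\in C}\big(c+w(c)^+F\big).
\end{equation}
An affine function $x$ that is constant on $F$ has the same maximum on $C$, $P$, and $Q$. The faces of $P$ and $Q$ on which $x$ is maximal are obtained by restricting the unions in~\eqref{eq:symmetric} to those $c\in C$ at which $x$ is maximal.
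\end{lemma}

\begin{proof}
Let $C$ be the union of the $G_h$ for $h<0$ and the $w_h(P)$ for $h\geq0$. By the definition of a factor, the first union in~\eqref{eq:symmetric} lies in $P$ and contains its vertices. The second equality is the definition of $Q$. Since $\orig\in F$, each set $c+w(c)^{\pm}F$ contains $c$, and $x$ takes the constant value $x(c)$ on it. The remaining statements follow.
\end{proof}

Taking $x=\pm w$, we see that the heights on $Q$ also run from $-b$ to $a$, and that
\begin{equation}\label{eq:top_bottom}
w_{-b}(P)=w_{-b}(Q)+bF,\qquad w_a(Q)=w_a(P)+aF.
\end{equation}
The conclusions of Lemma~\ref{lem:symmetric} are unchanged when $(P,w,a)$ is exchanged with $(Q,-w,b)$.

\section{Mutations of Simplices}\label{sec:simplices}

In this section $P$ and $Q=\mut_w(P,F)$ are Fano simplices, and the factor $F$ is not a point.

\begin{lemma}\label{lem:heights}
Exactly one vertex of $P$ has positive height, every vertex of $P$ of negative height lies on the bottom face, and every vertex of $P$ at height zero is a vertex of $Q$. The same holds with $P$ and $Q$ exchanged and $w$ replaced by $-w$.
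\end{lemma}

\begin{proof}
Let $v$ be a vertex of $P$ at height $h>-b$, and let $x$ be the affine function that equals $1$ at $v$ and $0$ at the other vertices of $P$. Then $x$ vanishes on the bottom face of $P$, which contains a translate of $bF$ by~\eqref{eq:top_bottom}. So $x$ is constant on $F$ and Lemma~\ref{lem:symmetric} applies. As $C\subseteq P$, the only point of $C$ at which $x$ attains its maximum value $1$ is $v$. The faces of $P$ and $Q$ on which $x$ is maximal are therefore $v+h^-F$ and $v+h^+F$. The first of these is $\{v\}$, so $h\geq0$. Hence $v+hF$ is a face of $Q$. When $h=0$ this says that $v$ is a vertex of $Q$.

Suppose that $v$ and another vertex $u$ of $P$ both have positive height. The faces $v+w(v)F$ and $u+w(u)F$ of $Q$ are disjoint, since $x$ equals $1$ on the first and $0$ on the second, and they contain parallel segments. This contradicts the affine independence of the vertices of $Q$. As $a>0$, exactly one vertex of $P$ has positive height.

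We have used only that $P$ and $Q$ are simplices satisfying the conclusions of Lemma~\ref{lem:symmetric}, so the last statement follows by symmetry.
\end{proof}

Let $p$ be the vertex of $P$ of positive height and $q$ the vertex of $Q$ of negative height, so that $w_a(P)=\{p\}$ and $w_{-b}(Q)=\{q\}$. By~\eqref{eq:top_bottom} the bottom face of $P$ is $q+bF$ and the top face of $Q$ is $p+aF$. Writing $f_1,\ldots,f_k$ for the vertices of $F$, Lemma~\ref{lem:heights} now lists all the vertices $v_0,\ldots,v_n$ of $P$ and $v'_0,\ldots,v'_n$ of $Q$:
\begin{equation}\label{eq:vertices}
\begin{aligned}
v_0&=p,&\qquad v_i&=q+bf_i,&\qquad w(v_j)&=0,\\
v'_0&=q,& v'_i&=p+af_i,& v'_j&=v_j.
\end{aligned}
\end{equation}
Here and below, $i$ runs over $1,\ldots,k$ and $j$ runs over $k+1,\ldots,n$.

\begin{prop}\label{prop:reflection}
Set $t:=a/b$. There is a linear reflection $\rho$ of $\NQ$ such that
\[
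\rho(v_0)=t\,v'_0,\qquad\rho(v_i)=t^{-1}v'_i,\qquad\rho(v_j)=v'_j.
\]
\end{prop}

\begin{proof}
The points $p/a$ and $q/b$ have heights $1$ and $-1$. Thus
\[
\rho(v):=v-w(v)\left(\frac{p}{a}-\frac{q}{b}\right)
\]
exchanges them and fixes the hyperplane $\ker w$ pointwise. In particular $\rho$ is a reflection, with $\det\rho=-1$. It fixes $f_i$ and $v_j$, sends $p$ to $tq$, and sends $q+bf_i$ to $t^{-1}(p+af_i)$.
\end{proof}

\begin{example}
In the mutation from $\Proj(1,1,1,3)$ to $\Proj(1,1,4,6)$ of~\cite[Example~7]{ACGK12} we have $w=(-1,2,0)$, $p=(0,1,0)$, $q=(-1,-1,-3)$, and $t=2$. The reflection $\rho(v)=v-w(v)\left(1,\tfrac32,3\right)$ fixes the vertex $(0,0,1)$ of $P$, and acts on the other three by
\[
p\mapsto 2q,\qquad q\mapsto\tfrac12\,p,\qquad(1,0,0)\mapsto\tfrac12(4,3,6).
\]
\end{example}

We can now prove the theorem of Coates, Gonshaw, Kasprzyk, and Nabijou.

\begin{thm}[{\cite[Theorem~4.6]{CGKN14}}]\label{thm:main}
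Let $X$ and $Y$ be the fake weighted projective spaces defined by Fano simplices $P$ and $Q=\mut_w(P,F)$, where $F$ is not a point. The vertices of $P$ can be labelled so that its top face is $\{v_0\}$ and its bottom face is $\conv\{v_1,\ldots,v_k\}$. Let $\lambda_0,\ldots,\lambda_n$ be the corresponding weights of $X$, and set $s:=\lambda_1+\ldots+\lambda_k$. Then, up to order, $Y$ has weights
\[
\frac1d\left(s^2,\ \lambda_0\lambda_1,\ldots,\lambda_0\lambda_k,\ s\lambda_{k+1},\ldots,s\lambda_n\right)
\]
for a positive integer $d$, and
\[
d\cdot\frac{\mult(X)}{\mult(Y)}=\frac{\lambda_0^{k-1}}{s^{k-2}}.
\]
\end{thm}

\begin{proof}
Label the vertices as in~\eqref{eq:vertices}. Applying $w$ to the relation~\eqref{eq:relation} gives $\lambda_0a=sb$, that is, $t=s/\lambda_0$. Applying $s\rho$ to the same relation gives
\[
s^2\,v'_0+\sum_{i=1}^k\lambda_0\lambda_i\,v'_i+\sum_{j=k+1}^ns\lambda_j\,v'_j=\orig.
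\]
So the weights of $Y$ are these coefficients divided by their greatest common divisor $d$. By~\eqref{eq:det} and Proposition~\ref{prop:reflection},
\[
\frac{s^2}{d}\mult(Y)=\abs{\det(v'_1,\ldots,v'_n)}=t^k\abs{\det(v_1,\ldots,v_n)}=\frac{s^k}{\lambda_0^{k-1}}\mult(X),
\]
which is the second formula.
\end{proof}

\begin{remark}
The proof in~\cite{CGKN14} assumes, through Lemma~4.1 there, that $P\not\cong Q$. This implies our hypothesis that $F$ is not a point. Some such hypothesis is necessary, since $F=\{\orig\}$ is a factor for every $w$, including those $w$ for which the top face of $P$ is not a vertex.
\end{remark}

\begin{remark}\label{rem:converse}
The normal form also characterises when a mutation to a simplex exists; compare~\cite[Lemma~4.4]{CGKN14}. Suppose only that $P$ is a Fano simplex with vertices as in the first row of~\eqref{eq:vertices}, where $w(p)=a$, $w(q)=-b$, and $F\ni\orig$ is a lattice polytope at height zero. Then $F$ is a factor, with $G_{-b}=\{q\}$ and the other $G_h$ empty, and $\mut_w(P,F)$ contains the simplex $R$ with vertices as in the second row. A point of $P$ at height $h\geq0$ lies in a convex combination $\alpha p+\beta(q+bF)+\sum_j\gamma_jv_j$ with $h=\alpha a-\beta b$. Adding $hF$ to this set gives $\alpha(p+aF)+\beta q+\sum_j\gamma_jv_j$, which lies in $R$. Hence $\mut_w(P,F)=R$.
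\end{remark}

\section{Mutations That Preserve Multiplicity}\label{sec:mult_preserving}

We keep the notation of~\S\ref{sec:simplices}. Since $F$ is not a point we have $k\geq2$, and the mutation is said to be \emph{over an edge} if $k=2$. The next proof is a shortened form of the divisibility argument in~\cite[Theorem~5.1]{CGKN14}.

\begin{cor}\label{cor:edges}
Suppose that $\mult(X)=\mult(Y)$. Then either the mutation is over an edge, or $Q=\rho(P)$ and $X$ and $Y$ have the same weights. In particular, a mutation between non-isomorphic weighted projective spaces is over an edge.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we have $d=\lambda_0^{k-1}/s^{k-2}$, so the weights of $Y$ are $t^k\lambda_0$, $t^{k-2}\lambda_i$, and $t^{k-1}\lambda_j$. If $k\geq3$ then all three exponents are positive. Writing $t$ in lowest terms, its numerator then divides every weight of $Y$ and its denominator divides every weight of $X$. Hence $t=1$, so the weights agree and $Q=\rho(P)$ by Proposition~\ref{prop:reflection}. The last statement holds because a weighted projective space is determined by its weights.
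\end{proof}

In~\cite[Theorem~5.1]{CGKN14} the second alternative is described as a trivial mutation. When the multiplicity is greater than one this cannot be taken to mean that $P\cong Q$, because $\rho$ need not preserve $N$.

\begin{example}
Let $N=\Z^3$, $w=(0,0,1)$, and $F=\conv\{\orig,(1,0,0),(0,1,0)\}$. Take $a=b=6$, $p=(-1,-1,6)$, and $q=(0,-1,-6)$. By Remark~\ref{rem:converse} there is a mutation with $k=3$ between
\begin{align*}
P&=\conv\{(-1,-1,6),\ (0,-1,-6),\ (6,-1,-6),\ (0,5,-6)\},\\
Q&=\conv\{(0,-1,-6),\ (-1,-1,6),\ (5,-1,6),\ (-1,5,6)\}.
\end{align*}
Both are Fano simplices with weights $(6,3,1,2)$, in the order shown, and multiplicity $36$. The weights are distinct, so the only linear map carrying $P$ onto $Q$ is the one that matches the vertices in this order, namely $\rho$. But $\rho(0,0,1)=\left(\tfrac16,0,-1\right)\notin N$, and so $P\not\cong Q$.
\end{example}

The applications in~\cite[\S\S7--8]{CGKN14} concern weighted projective spaces, and are not affected by this example.

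\end{document}
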